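\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=1.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{dfn*}{Definition}

\newcommand{\cliq}{$\mathcal{T}_{cliq}$-forcing}
\newcommand{\bip}{$\mathcal{T}_{bip}$-forcing}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One polynomial decides local forcing in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tournament $H$ is locally forcing if any large tournament with the `correct count' of $H$ in all of its vertex subsets is quasirandom. Buci\'c, Long, Shapira and Sudakov characterised these tournaments by two algebraic conditions. They asked whether the second condition can be dropped, a question which they regarded as the tournament version of a conjecture of Simonovits and S\'os. We show that the second condition holds for every tournament on at least three vertices, so local forcing is decided by the roots of a single polynomial. We also improve the dependence between the error terms from tower-type to polynomial, unless exactly a quarter of the triples of $H$ are cyclic.

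We then prove that asymptotically half of all tournaments are locally forcing, and that almost all regular tournaments are, as the same authors conjectured. Finally, we show that the factor $\sqrt{\log h}$ in their bound on the number of forward edges of an $h$-vertex locally forcing tournament is necessary.
\end{abstract}

\section{Introduction}

The theory of quasirandomness, which goes back to Thomason \cite{Th} and to Chung, Graham and Wilson \cite{CGW}, looks for deterministic properties that make a structure resemble a random one. Chung and Graham \cite{CG} developed such a theory for tournaments. Given an ordering $\sigma$ of a tournament $T$, let $F_{\sigma,T}$ and $B_{\sigma,T}$ be the sets of edges pointing forwards and backwards. An $n$-vertex tournament $T$ is \emph{quasirandom} if $|F_{\sigma,T}|=\frac12\binom n2\pm o(n^2)$ for all $\sigma$. Chung and Graham showed that this happens exactly when each fixed tournament appears in $T$ about as often as in a random tournament.

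The count of one tournament is rarely enough. By results of Buci\'c, Long, Shapira and Sudakov \cite{BLSS} and of Hancock et al.\ \cite{HKK}, only one non-transitive tournament forces quasirandomness through its global count. The variant in which $T$ is assumed to be nearly regular was introduced in \cite{NRS} and settled up to finitely many cases in \cite{KKK}. Here we are concerned with local counts, whose study for graphs was begun by Simonovits and S\'os \cite{SS1,SS2}.

\subsection{Characterising locally forcing tournaments}

Throughout, $H$ is a tournament on $h$ vertices and $N=\binom h2$. For $U\subseteq V(T)$, let $N^*_T(H;U)$ be the number of labelled copies of $H$ in $T[U]$.

\begin{dfn*}
$H$ is \emph{locally forcing} if for every $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Whenever a tournament $T$ on $n\ge n_0$ vertices satisfies
\begin{equation}\label{eq:local}
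N^*_T(H;U)=2^{-N}|U|^h\pm\delta n^h\qquad\text{for all }U\subseteq V(T),
\end{equation}
we have $|F_{\sigma,T}|=\frac12\binom n2\pm\varepsilon n^2$ for all orderings $\sigma$ of $T$.
\end{dfn*}

This notion comes from \cite{BLSS}, where it is studied through the polynomials
\[
q_H(x)=\E_\sigma\,(1+x)^{|F_{\sigma,H}|}(1-x)^{|B_{\sigma,H}|},\qquad
q_{H,a}(x)=\binom ha^{-1}\sum_{|U|=a}(1+x)^{e(U,\overline U)}(1-x)^{e(\overline U,U)}.
\]
Here $\sigma$ is a uniformly random ordering of $H$, the sum is over subsets of $V(H)$, and $e(U,\overline U)$ counts the edges from $U$ to its complement. One calls $H$ \emph{\cliq} if $q_H(x)\ne1$ for all $x\in(0,1]$. One calls it \emph{\bip} if no $x\in(0,1]$ satisfies $q_{H,1}(x)=\dots=q_{H,h-1}(x)=1$. These conditions exclude two kinds of counterexample $T$: random tournaments biased along an ordering, and random tournaments biased across a cut.

Write $s_v=d^+_H(v)-d^-_H(v)$ and $S(H)=\sum_v s_v^2$. We shall use parts (a) and (b) of the following theorem, which collects Theorems 1.6, 1.3(i) and 1.3(ii) of \cite{BLSS}.

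\begin{thm}[Buci\'c--Long--Shapira--Sudakov]\label{thm:blss}
\leavevmode
\begin{enumerate}[(a)]
\item $H$ is locally forcing if and only if it is both \cliq{} and \bip.
\item If $H$ is non-transitive and locally forcing, then $S(H)\le h(h-1)$.
\item If $H$ is non-transitive and locally forcing, then $|F_{\sigma,H}|=\frac N2\pm h^{3/2}\sqrt{\log h}$ for every $\sigma$.
\end{enumerate}
\end{thm}

The \bip{} property was verified in \cite{BLSS} when all $|s_v|<\sqrt h/2$. Whether it can be removed from (a) was left open there, as the analogue of the Simonovits--S\'os conjecture on induced subgraphs. Our main result answers this question.

\begin{thm}\label{thm:main}
Every tournament $H$ on at least three vertices is \bip. Consequently, $H$ is locally forcing if and only if $q_H(x)\neq1$ for all $x\in(0,1]$.
\end{thm}

The proof of Theorem \ref{thm:blss}(a) uses the regularity lemma, and so gives a tower-type dependence of $\delta$ on $\varepsilon$. For local counts of not necessarily induced subgraphs in graphs, a polynomial dependence is due to Conlon, Fox and Sudakov \cite{CFS}, and a linear one to Yue \cite{Yue}. In our setting the count of $H$ has no linear term at the random tournament. We obtain a polynomial bound whenever its quadratic term does not vanish.

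\begin{thm}\label{thm:poly}
Let $H$ be locally forcing with $S(H)\ne h(h-1)$. There is $C=C(H)$ such that for all $0<\varepsilon<1/2$ one can take $\delta=\varepsilon^C$ and $n_0=\varepsilon^{-C}$ in the definition of local forcing.
\end{thm}

The number of cyclic triples in $H$ is
\begin{equation}\label{eq:c3}
\binom h3-\sum_v\binom{d^+_H(v)}2=\frac14\binom h3-\frac{S(H)-h(h-1)}8 .
\end{equation}
Thus the excluded case is the one in which exactly a quarter of the triples are cyclic.

\subsection{How common is local forcing?}

It was shown in \cite{BLSS} that a random tournament fails to be locally forcing with probability at least $1/205$, and that non-transitive examples exist for all large $h$. As far as we know, it was open whether a positive proportion of tournaments are locally forcing. We determine this proportion by showing that the necessary condition (b) is almost always sufficient.

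\begin{thm}\label{thm:half}
Let $H$ be a uniformly random tournament on $[h]$. With high probability, $H$ is locally forcing if and only if at least a quarter of its triples are cyclic. In particular, $H$ is locally forcing with probability $\frac12+o(1)$.
\end{thm}

Since $S(H)=h(h-1)$ has probability $o(1)$, it follows that Theorem \ref{thm:poly} covers almost all locally forcing tournaments. Our next result was conjectured in the concluding section of \cite{BLSS}.

\begin{thm}\label{thm:regular}
For odd $h\to\infty$, a uniformly random regular tournament on $[h]$ is locally forcing with high probability.
\end{thm}

The authors of \cite{BLSS} also expected the logarithm in (c) to be removable. In fact (c) is tight.

\begin{thm}\label{thm:log}
There is $c>0$ such that, whenever $h$ is a large power of $3$, some regular locally forcing $h$-vertex tournament $H$ has an ordering $\sigma$ with $|F_{\sigma,H}|\ge\frac N2+ch^{3/2}\sqrt{\log h}$.
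\end{thm}

\noindent\textbf{Organisation of the paper:} Theorems \ref{thm:main}--\ref{thm:log} are proved in this order in Sections \ref{sec:bip}--\ref{sec:log}. Section \ref{sec:log} relies on two lemmas from Section \ref{sec:regular}. Apart from this, the sections can be read independently.

\noindent\textbf{Notation:} The \emph{sign matrix} $A$ of $H$ has $A_{uv}=1$ and $A_{vu}=-1$ for each edge $\overrightarrow{uv}$, and zero diagonal. For an ordering $\sigma$ put $R^\sigma_{uv}=\operatorname{sgn}(\sigma(v)-\sigma(u))$. For skew-symmetric matrices we write $\ip M{M'}=\sum_{u<v}M_{uv}M'_{uv}$, and $\|M\|_\infty$ is the largest absolute value of an entry. Then
\[
\ip A{R^\sigma}=|F_{\sigma,H}|-|B_{\sigma,H}|\qquad\text{and}\qquad q_H(x)=\E_\sigma\prod_{u<v}(1+xA_{uv}R^\sigma_{uv}).
\]
Reversing $\sigma$ shows that $q_H$ is even. Logarithms are natural, and w.h.p.\ means with probability $1-o(1)$ as $h\to\infty$.

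\section{Every tournament is \texorpdfstring{\bip}{T bip-forcing}}\label{sec:bip}

The idea is to read the equations $q_{H,a}(x)=1$ as a single factorisation of a polynomial that does not depend on $H$. For $c>1$ let
\[
f_h(t)=\sum_{a=0}^h\binom ha c^{a(h-a)}(-t)^a .
\]
Up to scaling, this is a Jensen polynomial of the deformed exponential function. Separation of zeros is a classical theme for that function (see \cite{MFB}), and we claim no novelty for the next lemma.

\begin{lem}\label{lem:roots}
The polynomial $f_h$ has $h$ positive roots $r_1<\dots<r_h$, and $r_{i+1}>c^2r_i$ for all $i<h$.
\end{lem}

\begin{proof}
We use induction, starting from $f_1(t)=1-t$. Pascal's rule gives
\[
f_h(t)=f_{h-1}(ct)-c^{h-1}t\,f_{h-1}(t/c).
\]
Let $r_1<\dots<r_{h-1}$ be the roots of $f_{h-1}$, and put $r_0=0$ and $r_h=\infty$. Then $f_{h-1}$ has sign $(-1)^i$ on $(r_i,r_{i+1})$. For $1\le i\le h-1$ we have $r_i/c^2\in(r_{i-1},r_i)$ and $c^2r_i\in(r_i,r_{i+1})$, so both
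\[
f_h(r_i/c)=-c^{h-2}r_i\,f_{h-1}(r_i/c^2)\qquad\text{and}\qquad f_h(cr_i)=f_{h-1}(c^2r_i)
\]
have sign $(-1)^i$. Moreover $f_h(0)=1$, and $f_h(t)$ has sign $(-1)^h$ for large $t$. Hence $f_h$ has a root in each of the $h$ intervals $(cr_i,r_{i+1}/c)$, $0\le i\le h-1$. Consecutive roots lie on opposite sides of an interval $[r_i/c,cr_i]$, so their ratio exceeds $c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $x\in(0,1]$ satisfies $q_{H,a}(x)=1$ for $1\le a\le h-1$. The same equation holds trivially for $a=0$ and $a=h$. A tournament has at most one source, so $q_{H,1}(1)$ is either $0$ or $2^{h-1}/h>1$. Therefore $x=\tanh\lambda$ for some $\lambda>0$.

Put $c=\cosh\lambda$, so that $1\pm x=e^{\pm\lambda}/c$. For a set $U$ of size $a$ we have
\[
e(U,\overline U)+e(\overline U,U)=a(h-a)\qquad\text{and}\qquad e(U,\overline U)-e(\overline U,U)=\sum_{v\in U}s_v.
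\]
Our equations thus become
\begin{equation}\label{eq:sym}
\sum_{|U|=a}\ \prod_{v\in U}e^{\lambda s_v}=\binom ha c^{a(h-a)}\qquad(0\le a\le h).
\end{equation}
Equivalently, $\prod_v(1-e^{\lambda s_v}t)=f_h(t)$. By Lemma \ref{lem:roots} the numbers $s_v$ are distinct. So the out-degrees of $H$ are $0,1,\dots,h-1$, and
\[
\sum_ve^{\lambda s_v}=\frac{\sinh h\lambda}{\sinh\lambda}=\sum_{j\text{ odd}}\binom hj(\sinh\lambda)^{j-1}c^{h-j}>hc^{h-1},
\]
where the inequality uses $h\ge3$. This contradicts \eqref{eq:sym} for $a=1$. Hence $H$ is \bip, and the second assertion follows from Theorem \ref{thm:blss}(a).
\end{proof}

\section{Polynomial dependence}\label{sec:poly}

We first outline the argument. By a density increment, as in \cite{CFS}, we pass to a polynomially large set on which the discrepancy cannot be increased much further. If the discrepancy there is at least a constant, we apply the definition of local forcing with fixed parameters. If it is small, we show that the quadratic term dominates the count of $H$. The combination of a local expansion with a qualitative theorem at fixed accuracy is also used in \cite{Yue}, as are estimates through small induced subgraphs.

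In this section implicit constants depend only on $H$. Let $W$ be the sign matrix of $T$. For a matrix $K$ and a non-empty set $U\subseteq V(T)$ write
\[
K(X,Y)=\sum_{x\in X,\,y\in Y}K_{xy},\qquad \|K\|_U=|U|^{-2}\max_{X,Y\subseteq U}|K(X,Y)|,\qquad \nu(U)=\|W\|_U .
\]
By skew-symmetry, $W(X,Y)=W(X\setminus Y,Y)+W(X\cap Y,Y\setminus X)$. Hence
\begin{equation}\label{eq:disjoint}
\text{there are disjoint }X,Y\subseteq U\text{ with }|W(X,Y)|\ge\nu(U)|U|^2/2 .
\end{equation}
For a uniformly random map $z\colon V(H)\to U$, let
\begin{equation}\label{eq:Phi}
\Phi(U)=\sum_{\emptyset\ne F\subseteq E(H)}\E_z\prod_{\overrightarrow{uv}\in F}W_{z_uz_v}=\frac{2^NN^*_T(H;U)}{|U|^h}-1+O(1/|U|).
\end{equation}
The second equality comes from expanding $\prod_{\overrightarrow{uv}\in E(H)}(1+W_{z_uz_v})$, and the error accounts for non-injective maps.

\begin{lem}\label{lem:quadratic}
If $S(H)\ne h(h-1)$, then there are $\gamma,\alpha_0>0$, depending only on $H$, for which the following holds. Suppose that $0<\alpha=\nu(U)\le\alpha_0$, and that $\nu(U')\le\alpha(|U|/|U'|)^\gamma$ for all non-empty $U'\subseteq U$. Then some $U'\subseteq U$ with $|U'|\ge|U|/2$ satisfies $|\Phi(U')|\ge\alpha^2/64$.
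\end{lem}

\begin{proof}
Let $\eta>0$ be small, and set $k=4^{\lceil128/\eta^2\rceil}$ and $p=\eta/k$. Choose $0<\gamma\le1/4$ with $p^{-\gamma}\le2$, so that also $k^\gamma\le2$. Let $\mu$ be the uniform probability measure on $U$. For non-empty $X,Y\subseteq U$ we have
\begin{equation}\label{eq:upper}
\frac{|W(X,Y)|}{|X||Y|}\le4\alpha\min(\mu(X),\mu(Y))^{-\gamma}.
\end{equation}
Indeed, by averaging over subsets of the larger set we may assume that $|X|=|Y|$, and then we apply the hypothesis to $X\cup Y$.

\emph{Step 1: a decomposition of $W$.} We run the argument of Frieze and Kannan \cite{FK} at scale $\alpha$, as is done for sparse matrices in \cite{CCF}. For a partition $\mathcal P$ of $U$, let $W_{\mathcal P}$ be obtained by averaging $W$ over each pair of parts. If there are at most $k$ parts, of measures $\mu_i$, then by \eqref{eq:upper} the mean square of the entries of $W_{\mathcal P}$ is at most
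\[
32\alpha^2\sum_i\mu_i^{1-2\gamma}\le32\alpha^2k^{2\gamma}\le128\alpha^2.
\]
If two sets witness $\|W-W_{\mathcal P}\|_U>\eta\alpha$, then refining $\mathcal P$ by them at most quadruples the number of parts and raises the mean square by more than $\eta^2\alpha^2$. So some $\mathcal P$ with at most $k$ parts has $\|W-W_{\mathcal P}\|_U\le\eta\alpha$.

Form $W^0$ from $W_{\mathcal P}$ by setting to zero all rows and columns in parts of measure less than $p$. By \eqref{eq:upper}, this changes the matrix by at most $8\alpha kp^{1-\gamma}\le16\eta\alpha$ in $L^1(\mu\times\mu)$. Let $W^1=W-W^0$. Both matrices are skew-symmetric, and provided $\alpha_0\le1/8$ we have
\[
\|W^0\|_\infty\le8\alpha,\qquad\|W^1\|_\infty\le2,\qquad\|W^1\|_U\le17\eta\alpha .
\]

\emph{Step 2: an $L^2$ estimate.} For $f\colon U\to[-1,1]$ write $Kf(x)=\E_{y\in U}K_{xy}f(y)$. We claim that, with norms taken in $L^r(\mu)$,
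\begin{equation}\label{eq:L2}
\|W^1f\|_2^2=O(\sqrt\eta\,\alpha^2).
\end{equation}
By \eqref{eq:upper}, the average of $W\one_Y$ over a set $X$ has absolute value at most $4\alpha\mu(X)^{-\gamma}$, for every $Y$. Hence the average of $Wf$ over $X$ has absolute value at most $8\alpha\mu(X)^{-1/4}$. Applying this to level sets gives $\mu(|Wf|>t\alpha)\le2(8/t)^4$, and so $\|Wf\|_3=O(\alpha)$. It follows that $\|W^1f\|_3=O(\alpha)$. Also $\|W^1f\|_1\le4\|W^1\|_U=O(\eta\alpha)$. Now \eqref{eq:L2} follows from $\|g\|_2^2\le\|g\|_1^{1/2}\|g\|_3^{3/2}$.

\emph{Step 3: expanding the count.} Let $U'\subseteq U$ have $\mu(U')\ge1/2$. Substitute $W=W^0+W^1$ in the sum defining $\Phi(U')$. Up to a factor of at most $2^h$, each resulting term is an average over $U$ with vertex weights $\one_{U'}$. There are three kinds of terms.

If a term uses both matrices, fix the images of all vertices except the two ends of one $W^1$-edge. The other factors then form a product of functions of one variable, and this product is $O(\alpha)$. So the term is $O(\alpha\|W^1\|_U)=O(\eta\alpha^2)$.

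Suppose that a term uses only $W^1$. If the graph underlying $F$ has an induced path with two edges, fix the images of all vertices outside this path. What remains has the form $\E_x\,g(x)\,W^1f(x)\,W^1f'(x)$ with $f,f',g=O(1)$, which is $O(\sqrt\eta\alpha^2)$ by \eqref{eq:L2}. If there is no such path, then $F$ is a vertex-disjoint union of cliques. Exchanging the images of two adjacent vertices changes the sign of the product, so the term is zero.

A term using only $W^0$ vanishes if $F$ is a matching, and is $O(\alpha^3)$ if $|F|\ge3$. In the remaining case $F$ consists of two edges at a vertex $v$, and the term is $\pm D$, where
\[
D=\E_{x\in U'}\big(\E_{y\in U'}W^0_{xy}\big)^2 .
\]
The sign is negative exactly when one edge enters $v$ and the other leaves it. The signs at $v$ sum to $(s_v^2-(h-1))/2$. Altogether,
\begin{equation}\label{eq:expansion}
\Phi(U')=\frac{S(H)-h(h-1)}2\,D+O(\sqrt\eta\alpha^2+\alpha^3).
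\end{equation}

\emph{Step 4: choosing $U'$.} Take $X,Y$ as in \eqref{eq:disjoint} and let $U'=X\cup Y$. Then $\alpha/2\le\nu(U')\mu(U')^2\le\alpha\mu(U')^{2-\gamma}$, so $\mu(U')\ge1/2$. For small $\eta$,
\[
|W^0(X,U')|=|W^0(X,Y)|\ge(1/2-17\eta)\alpha|U|^2\ge\alpha|U'|^2/4 .
\]
Hence $D\ge\alpha^2/16$ by Cauchy--Schwarz. The coefficient of $D$ in \eqref{eq:expansion} has absolute value at least $1/2$, so the lemma holds once $\eta$ and $\alpha_0$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $C$ be large. Suppose that $n\ge\varepsilon^{-C}$ and that \eqref{eq:local} holds with $\delta=\varepsilon^C$, but some ordering has $\big||F_{\sigma,T}|-|B_{\sigma,T}|\big|>2\varepsilon n^2$. Cut this ordering into $\lceil1/\varepsilon\rceil$ nearly equal intervals. At most $\varepsilon n^2$ edges lie inside intervals. So for some interval $X$, and the set $Y$ of vertices after it, $|W(X,Y)|\ge\varepsilon^2n^2/2$. In particular $\nu(V(T))\ge\varepsilon^3$.

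Choose $U$ to maximise $\nu(U)|U|^\gamma$ and let $\alpha=\nu(U)\le 1$. Comparing $U$ with $V(T)$ gives $\alpha\ge\varepsilon^3$ and $|U|\ge\varepsilon^{3/\gamma}n$.

If $\alpha\le\alpha_0$, then Lemma \ref{lem:quadratic} provides $U'$ with $|U'|\ge\varepsilon^{3/\gamma}n/2$ and $|\Phi(U')|\ge\varepsilon^6/64$. But \eqref{eq:local} and \eqref{eq:Phi} give $\Phi(U')=O(\varepsilon^{C-3h/\gamma})$, a contradiction for large $C$.

If $\alpha>\alpha_0$, take $X,Y$ as in \eqref{eq:disjoint} and order $U$ so that they form consecutive intervals. Swapping these intervals changes the number of forward edges by at least $\alpha_0|U|^2/2$. So in one of the two orderings this number differs from $\frac12\binom{|U|}2$ by at least $\alpha_0|U|^2/4$. On the other hand, $T[U]$ has at least $\varepsilon^{3/\gamma-C}$ vertices and satisfies \eqref{eq:local} with $\delta=\varepsilon^{C-3h/\gamma}$. For large $C$ this contradicts the definition of local forcing, applied with accuracy $\alpha_0/5$.
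\end{proof}

\section{Local forcing and the random tournament}\label{sec:half}

Let $H$ be a uniformly random tournament on $[h]$. Let $\Prob_x$ denote the model in which the entries $A_{uv}$, $u<v$, are independent with mean $x$. For every isomorphism-invariant function $\varphi$ we have
\begin{equation}\label{eq:LR}
\E\big[q_H(x)\varphi(H)\big]=\E_x\big[\varphi(H)\big],
\end{equation}
since $\prod_{u<v}(1+xA_{uv}R^\sigma_{uv})$ is the density of a relabelled copy of $\Prob_x$. In other words, $q_H(x)$ is the likelihood ratio for a planted ranking. Kunisky, Spielman and Yu \cite{KSY} used its second moment and a quadratic statistic to show that such a ranking becomes detectable when $x$ is of order $h^{-3/4}$. We use the same two tools, but we need to control $q_H(x)$ for all $x$ at once. Put
\[
y=x^2h^{3/2},\qquad Q(y)=q_H(x)=\sum_kc_ky^k,\qquad X=\frac{S(H)-h(h-1)}{6h^{3/2}} .
\]
Moran \cite{Mo} proved that the number of cyclic triples of $H$ is asymptotically normal, with mean $\frac14\binom h3$ and variance $\frac3{16}\binom h3$. By \eqref{eq:c3}, $X$ converges in distribution to $\mathcal N(0,1/18)$.

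\begin{lem}\label{lem:second}
Uniformly for $0\le y\le h^{3/2}$, we have $\sum_k\E[c_k^2]\,y^{2k}=\E\,Q(y)^2\le\exp\big((1/18+o(1))y^2\big)$.
\end{lem}

\begin{proof}
Each $c_k$ is a homogeneous multilinear polynomial of degree $2k$ in the independent signs $A_{uv}$, $u<v$. So the $c_k$ are orthogonal, which gives the equality. For independent random orderings $\sigma$ and $\tau$,
\[
\E\,q_H(x)^2=\E\prod_{u<v}(1+x^2R^\sigma_{uv}R^\tau_{uv})\le\E\,e^{x^2\ip{R^\sigma}{R^\tau}}=\prod_{j=1}^h\frac{\sinh(jx^2)}{j\sinh(x^2)}\le\exp\Big(\frac{x^4}6\sum_{j=1}^hj^2\Big).
\]
Here we used the generating function for the inversions of a permutation, and then $1\le(\sinh t)/t\le e^{t^2/6}$.
\end{proof}

\begin{lem}\label{lem:planted}
There is $c>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For fixed $y\ge0$, the law of $X$ under $\Prob_x$ converges to $\mathcal N(y/18,1/18)$.
\item For $h\ge3$ and $1\le y\le h^{3/2}$, we have $\Prob_x(X\le0)\le3e^{-cy}$.
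\end{enumerate}
\end{lem}

\begin{proof}
Let $a=(A_{uv})_{u<v}$. Expanding the squares $s_v^2$ gives $S(H)-h(h-1)=a^{\mathsf T}Ka$, where $K$ is a fixed symmetric $N\times N$ matrix. Its entry $K_{ef}$ is $\pm1$ if the pairs $e$ and $f$ share exactly one vertex, and is $0$ otherwise. Each row has $2(h-2)$ non-zero entries, so
\[
\|K\|_{\rm op}\le2h,\qquad\|K\|_{\rm F}^2\le h^3,\qquad\|K\one\|_2^2\le2h^4.
\]
Evaluating at the transitive tournament gives $\one^{\mathsf T}K\one=h(h-1)(h-2)/3$. Under $\Prob_x$ we have $a=x\one+\xi$, where $\xi$ has independent centred entries in $[-2,2]$. Thus
\begin{equation}\label{eq:three}
6h^{3/2}X=m+2x\one^{\mathsf T}K\xi+\xi^{\mathsf T}K\xi,\qquad\text{where }m=x^2h(h-1)(h-2)/3 .
\end{equation}

For (i), note that $m/(6h^{3/2})\to y/18$ and that the linear term has variance $O(x^2h^4)=o(h^3)$. Couple $a$ with a uniform sign vector $b$, independently in each coordinate, so that $a_e\ne b_e$ with probability $x/2$. The variables $\xi_e\xi_f-b_eb_f$, for distinct unordered pairs $\{e,f\}$, are orthogonal and have second moment $O(x)$. Hence $\E(\xi^{\mathsf T}K\xi-b^{\mathsf T}Kb)^2=O(xh^3)=o(h^3)$, and (i) follows from Moran's theorem.

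For (ii), if $X\le0$ then one of the last two terms of \eqref{eq:three} is at most $-m/2$. By Hoeffding's inequality, the linear term is this small with probability at most $e^{-\Omega(x^2h^2)}$. For the quadratic term, which has mean zero, the Hanson--Wright inequality \cite{RV} gives the bound
\[
2\exp\Big(-\Omega\Big(\min\Big\{\frac{m^2}{\|K\|_{\rm F}^2},\frac m{\|K\|_{\rm op}}\Big\}\Big)\Big)\le2e^{-\Omega(\min\{x^4h^3,\,x^2h^2\})}.
\]
Both $x^4h^3=y^2$ and $x^2h^2=y\sqrt h$ are at least $y$.
\end{proof}

We treat bounded $y$ by matching first and second moments, in the spirit of small subgraph conditioning \cite{Ja}.

\begin{lem}\label{lem:small}
For each fixed $Y_0>0$, the probability that $X\le0$ and $Q(y)\ge1$ for some $y\in(0,Y_0]$ is $o(1)$.
\end{lem}

\begin{proof}
View $Q$ as a random element of the space of entire functions, with locally uniform convergence. For fixed $\rho>0$, Lemma \ref{lem:second} at $y=2\rho$ gives $\E|c_k|=O_\rho((2\rho)^{-k})$, so $\E\max_{|y|\le\rho}|Q(y)|=O_\rho(1)$. By Montel's theorem, the laws of $(X,Q)$ are tight. Let $(X_*,Q_*)$ be a subsequential limit in distribution, and put $G(y)=\exp(yX_*-y^2/36)$.

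Fix $y\ge0$ and a bounded continuous function $\varphi$. As $Q(y)$ is bounded in $L^2$, we may pass to the limit in \eqref{eq:LR}. By Lemma \ref{lem:planted}(i),
\[
\E\big[Q_*(y)\varphi(X_*)\big]=\E\,\varphi(X_*+y/18)=\E\big[G(y)\varphi(X_*)\big].
\]
So $\E[Q_*(y)\mid X_*]=G(y)$. Lemma \ref{lem:second} and Fatou's lemma give $\E\,Q_*(y)^2\le e^{y^2/18}=\E\,G(y)^2$. Hence $Q_*(y)=G(y)$ almost surely. Applying this to all rational $y\ge0$ shows that $Q_*=G$ almost surely. Therefore $(X,Q)$ converges in distribution to $(X_*,G)$.

Consider the pairs $(t,f)$ with $t\le0$ and $\max_{0\le y\le Y_0}\operatorname{Re}\frac{f(y)-f(0)}y\ge0$, where the quotient at $y=0$ means $f'(0)$. They form a closed set. The pair $(X_*,G)$ belongs to it only if $X_*=0$, which has probability zero. Since $Q(0)=1$, the lemma follows from the portmanteau theorem.
\end{proof}

\begin{lem}\label{lem:large}
As $Y_0\to\infty$, we have $\limsup_{h\to\infty}\Prob\big(X\le0\text{ and }Q(y)\ge1\text{ for some }y\in[Y_0,h^{3/2}]\big)\to0$.
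\end{lem}

\begin{proof}
Let $P$ be a real polynomial of degree at most $d$, where $d\ge1$, and let $I$ be an interval. The Markov brothers' inequality says that $|P'|\le2d^2|I|^{-1}\max_I|P|$ on $I$. So $|P|$ is at least half its maximum on a subinterval of length $|I|/(4d^2)$, and
\begin{equation}\label{eq:nik}
\max_I|P|\le\frac{8d^2}{|I|}\int_I|P| .
\end{equation}
On $[1,h^{3/2}]$ we have $Q\ge0$, and by \eqref{eq:LR} and Lemma \ref{lem:planted}(ii) also $\E[Q(y)\one_{X\le0}]\le3e^{-cy}$. For $I=[\log^2h,h^{3/2}]$, applying \eqref{eq:nik} to $Q$ gives
\[
\E\big[\one_{X\le0}\max_IQ\big]\le24N^2e^{-c\log^2h}=o(1).
\]

Now let $I=[Y,2Y]$, where $1\le Y\le\log^2h$ is a power of $2$. Set $d=2Y^2$ and $\tau=\sum_{k>d}|c_k|(2Y)^k$. For large $h$, Lemma \ref{lem:second} at $y=4Y$ gives $\E|c_k|\le(4Y)^{-k}e^{Y^2/2}$. Hence $\E\tau\le2^{-d}e^{Y^2/2}\le e^{-Y^2/2}$. The truncation of $Q$ to degree $d$ differs from $Q$ by at most $\tau$ on $I$, so \eqref{eq:nik} yields
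\[
\E\big[\one_{X\le0}\max_IQ\big]\le24d^2e^{-cY}+(8d^2+1)e^{-Y^2/2}.
\]
The right side does not depend on $h$ and is summable over powers of $2$. Summing over $Y\ge Y_0/2$ and using Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
By \eqref{eq:c3}, at least a quarter of the triples are cyclic exactly when $X\le0$. This event has probability $1/2+o(1)$. If $X>0$ and $H$ is not transitive, then $H$ is not locally forcing, by Theorem \ref{thm:blss}(b). By Lemmas \ref{lem:small} and \ref{lem:large}, the probability that $X\le0$ and $q_H(x)\ge1$ for some $x\in(0,1]$ is $o(1)$. Theorem \ref{thm:main} now gives the result.
\end{proof}

\section{Random regular tournaments}\label{sec:regular}

For a skew-symmetric $h\times h$ matrix $M$, let $Z_M(\lambda)=\E_\sigma\exp(\lambda\ip M{R^\sigma})$. Reversing $\sigma$ shows that $Z_M$ is a power series in $\lambda^2$ with non-negative coefficients. Define $\psi(M)$ to be the least $\psi\ge0$ such that
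\[
Z_M(\lambda)\le\exp(\psi^2\lambda^2N/2)\qquad\text{for all }\lambda .
\]
H\"older's inequality gives $\psi(M+M')\le\psi(M)+\psi(M')$. Keeping a single term of $Z_M$ shows that
\begin{equation}\label{eq:max}
\text{if }Z_M(\lambda)\le e^{\lambda^2N}\text{ at }\lambda=h^{-1/3},\text{ then }\max_\sigma\ip M{R^\sigma}\le\lambda N+\frac{\log h!}\lambda=o(N).
\end{equation}

\begin{lem}\label{lem:psi}
If $h$ is large and the sign matrix of $H$ satisfies $\psi(A)\le3/4$, then $H$ is locally forcing.
\end{lem}

\begin{proof}
We have $q_H(\tanh\lambda)=Z_A(\lambda)/\cosh^N\lambda$. For $0<\lambda\le1$ this is less than $1$, because $\log\cosh\lambda\ge5\lambda^2/12>9\lambda^2/32$. For $\lambda\ge1$ we have $\log\cosh\lambda\ge\lambda/3$, whereas $\log Z_A(\lambda)\le o(N)\lambda$ by \eqref{eq:max}. Finally, \eqref{eq:max} shows that $H$ is not transitive, so $q_H(1)=0$. Now apply Theorem \ref{thm:main}.
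\end{proof}

The next lemma turns an estimate on average into one that holds for a typical matrix and all $\lambda$. Given a skew-symmetric matrix $w$ and a triple $\Delta=\{i<j<k\}$, put $w(\Delta)=w_{ij}+w_{jk}+w_{ki}$. Non-negative weights $a_\Delta$ on the triples form a \emph{fractional packing} if the triples through each pair have total weight at most $1$.

\begin{lem}\label{lem:typical}
Fix $C>0$. Let $(a_\Delta)$ be a fractional packing, and let $M$ be a random skew-symmetric matrix such that
\begin{equation}\label{eq:hyp}
\E\,e^{\ip Mw}\le C\exp\Big(\frac12\sum_\Delta a_\Delta w(\Delta)^2+Ch\|w\|_\infty^2\Big)
\end{equation}
for all skew-symmetric $w$ with $\|w\|_\infty\le1/10$. Then $\psi(M)^2\le1/3+o(1)$ w.h.p.
\end{lem}

\begin{proof}
Take independent random orderings $\sigma_1,\dots,\sigma_m$ and let
\[
Y=\sum_\Delta a_\Delta\Big(\sum_{i=1}^mR^{\sigma_i}(\Delta)\Big)^2 .
\]
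Each $R^{\sigma_i}(\Delta)$ is a uniform sign. So $\E Y=m\sum_\Delta a_\Delta\le mN/3$, and $Y$ is constant if $m=1$. Generate the orderings by giving each vertex $m$ independent uniform labels in $[0,1]$. Changing the labels of one vertex changes $Y$ by at most $m^2h/2$. The bounded differences inequality therefore gives $\E\,e^{t(Y-\E Y)}\le\exp(t^2m^4h^3/32)$. For $0<\lambda\le1/(10m)$, applying \eqref{eq:hyp} to $w=\lambda\sum_iR^{\sigma_i}$ yields
\begin{equation}\label{eq:moment}
\E\,Z_M(\lambda)^m\le C\exp\big(m\lambda^2N/6+Chm^2\lambda^2+\lambda^4m^4h^3\one_{m>1}\big).
\end{equation}

Fix a small $\eta>0$ and put $\lambda_0=\eta/h$. Choose $m=\lfloor h^{0.1}\rfloor$ if $\lambda_0\le\lambda\le h^{-0.9}$, and $m=1$ if $h^{-0.9}<\lambda\le1/10$. In both cases $m\lambda^2N=\Omega_\eta(h^{0.1})$, and the last two terms of the exponent in \eqref{eq:moment} are $o(m\lambda^2N)$. By Markov's inequality,
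\[
\Prob\big(Z_M(\lambda)>e^{(1/6+\eta)\lambda^2N}\big)\le e^{-\Omega_\eta(h^{0.1})}.
\]
Take a union bound over $O_\eta(\log h)$ points from $\lambda_0$ to $1/10$, with consecutive ratios at most $1+\eta$. Since $Z_M$ is non-decreasing for $\lambda\ge 0$, w.h.p.
\[
Z_M(\lambda)\le e^{\kappa\lambda^2N}\quad\text{for all }\lambda\in[\lambda_0,1/10],\qquad\text{where }\kappa=(1/6+\eta)(1+\eta)^2<1 .
\]
By \eqref{eq:max}, this bound extends to all $\lambda\ge1/10$. For $0\le\lambda\le\lambda_0$, convexity in $\lambda^2$ gives
\[
Z_M(\lambda)\le1+(\lambda/\lambda_0)^2\big(e^{\kappa\lambda_0^2N}-1\big)\le\exp\big(e^{\eta^2}\kappa\lambda^2N\big).
\]
Thus $\psi(M)^2\le2e^{\eta^2}\kappa=1/3+O(\eta)$ w.h.p., and $\eta$ was arbitrary.
\end{proof}

To verify \eqref{eq:hyp} we use a theorem of McKay \cite{McK}: for odd $h$, the number of regular tournaments on $[h]$ is $(1+o(1))\big(2^{h+1}/(\pi h)\big)^{(h-1)/2}(h/e)^{1/2}$. A uniformly random tournament is therefore regular with probability
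\begin{equation}\label{eq:mckay}
p_0=\Theta\big(h(\pi h/2)^{-h/2}\big).
\end{equation}
We also borrow from \cite{McK} the representation of this probability as an integral over a torus.

\begin{lem}\label{lem:fourier}
The sign matrix $A$ of a uniformly random regular tournament satisfies \eqref{eq:hyp} with $a_\Delta=1/h$ for all $\Delta$, and with an absolute constant $C$.
\end{lem}

\begin{proof}
Given $w$, let $g_v=\frac1h\sum_zw_{vz}$ and
\[
w'_{uv}=w_{uv}+g_v-g_u=\frac1h\sum_z(w_{uv}+w_{vz}+w_{zu}).
\]
Any skew-symmetric matrix with zero row sums is orthogonal to $w'-w$. Both $A$ and $w'$ have zero row sums, so
\[
\ip Aw=\ip A{w'},\qquad\ip{w'}{w'}=\ip{w'}w=\frac1h\sum_\Delta w(\Delta)^2 .
\]
Also $\|w'\|_\infty\le3\|w\|_\infty\le0.3$. Let $p$ be the probability that a tournament is regular when the entries of its sign matrix above the diagonal are independent with means $\tanh w'_{uv}$. Then
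\begin{equation}\label{eq:tilt}
\E\,e^{\ip Aw}=\frac p{p_0}\prod_{u<v}\cosh w'_{uv}\le\frac p{p_0}\exp\Big(\frac1{2h}\sum_\Delta w(\Delta)^2\Big).
\end{equation}

Let $\theta_1,\dots,\theta_h$ be independent and uniform in $[0,2\pi]$. Put $\zeta=\sum_ve^{2i\theta_v}$ and $\beta=(\cosh\|w'\|_\infty)^{-2}\in[0.9,1]$. Fourier inversion gives
\begin{align*}
p&=\E_\theta\prod_{u<v}\big(\cos(\theta_u-\theta_v)+i\tanh(w'_{uv})\sin(\theta_u-\theta_v)\big)\\
&\le\E_\theta\exp\Big(-\frac\beta2\sum_{u<v}\sin^2(\theta_u-\theta_v)\Big)=\E_\theta\exp\big(-\beta(h^2-|\zeta|^2)/8\big).
\end{align*}
We have $e^{\beta|\zeta|^2/8}=\E_\Gamma\,e^{\Gamma\cdot\zeta}$, where $\Gamma$ is a centred Gaussian vector in the plane with covariance $\frac\beta4I$. Moreover $\E_\theta\,e^{\Gamma\cdot\zeta}=I_0(|\Gamma|)^h$, where $I_0(r)=\frac1{2\pi}\int_0^{2\pi}e^{r\cos t}\,dt$. The density of $|\Gamma|$ is $(4r/\beta)e^{-2r^2/\beta}$, so with $r_0=\beta h/4$ we obtain
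\[
p\le\int_0^\infty\frac{4r}\beta\,e^{-2(r-r_0)^2/\beta}\big(e^{-r}I_0(r)\big)^h\,dr .
\]
As $e^{-r}I_0(r)\le1$, the range $|r-r_0|>r_0/2$ contributes $e^{-\Omega(h^2)}$. In the remaining range, the standard estimate $e^{-r}I_0(r)=(1+O(1/r))(2\pi r)^{-1/2}$ gives
\[
\big(e^{-r}I_0(r)\big)^h\le(2\pi r_0)^{-h/2}e^{O(1+|r-r_0|)}.
\]
Hence $p=O\big(h(\pi\beta h/2)^{-h/2}\big)$. By \eqref{eq:mckay}, $p/p_0=O(\beta^{-h/2})=O\big(e^{9h\|w\|_\infty^2/2}\big)$. Substituting this in \eqref{eq:tilt} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
The weights $a_\Delta=1/h$ form a fractional packing. By Lemmas \ref{lem:typical} and \ref{lem:fourier}, $\psi(A)^2\le1/3+o(1)<9/16$ w.h.p. Now apply Lemma \ref{lem:psi}.
\end{proof}

\section{Finding locally forcing tournaments with many forward edges}\label{sec:log}

We modify the construction of Adler, Alon and Ross \cite{AAR}, also used in \cite{BLSS}, in which the triangles of a Steiner triple system are oriented cyclically at random. Our orientations are slightly biased on logarithmically many scales. One ordering profits from all these biases at once, while for a random ordering they act independently.

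Let $h=3^k$ and take $\{0,1,2\}^k$ as the vertex set. A \emph{block} $B$ is the set of all words with a given prefix of length less than $k$. The next letter divides $B$ into parts $B_0,B_1,B_2$ of equal size $m_B$, indexed modulo $3$. For an ordering $\sigma$ let
\[
X_B=\sum_{i=0}^2\ \sum_{u\in B_i,\,v\in B_{i+1}}R^\sigma_{uv}.
\]
Using a Latin square, split the edges between the three parts into $m_B^2$ triangles. Each triangle contributes $\pm1$ to $X_B$, so $|X_B|\le m_B^2$. The triangles of all the blocks together cover each pair of vertices exactly once.

\begin{lem}\label{lem:blocks}
For a uniformly random $\sigma$ the variables $X_B$ are independent, and $\E\,e^{\theta X_B/m_B}\le e^{2200\theta^2}$ for $0\le\theta\le1/70$.
\end{lem}

\begin{proof}
An ordering corresponds bijectively to a choice, for every block, of the pattern in which its three parts interleave. These patterns are therefore independent, and $X_B$ depends only on the pattern of $B$.

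Generate $\sigma$ from independent uniform labels $t_v\in[0,1]$, and let $r(s,t)=\operatorname{sgn}(t-s)-2(t-s)$. Then $|r|\le1$, and $r$ has integral zero in either variable when the other is fixed. Since the parts have the same size $m=m_B$, the linear terms cancel and
\[
X_B=Y_0+Y_1+Y_2,\qquad\text{where }Y_i=\sum_{v\in B_{i+1}}\sum_{u\in B_i}r(t_u,t_v).
\]
By symmetrisation and Khintchine's inequality, a sum of $m$ independent copies of a centred variable $\xi$ has $L^p$ norm at most $2\sqrt{pm}\,\|\xi\|_p$, for $p\ge2$. Apply this to the outer sum, conditionally on the labels of $B_i$, and then to the inner sum, conditionally on $t_v$. We get $\|Y_i\|_p\le4pm$, and so $\|X_B\|_p\le12pm$. As $\E X_B=0$,
\[
\E\,e^{\theta X_B/m}\le1+\sum_{p\ge2}\frac{(12p\theta)^p}{p!}\le1+\sum_{p\ge2}(12e\theta)^p\le1+2200\theta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
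Let $\varepsilon=10^{-3}/\sqrt k$. Put $b_B=\varepsilon\sqrt h/m_B$ if $m_B\ge\sqrt h$, and $b_B=0$ otherwise. Orient each triangle of $B$ in the direction $B_0\to B_1\to B_2\to B_0$ with probability $(1+b_B)/2$, and in the opposite cyclic direction otherwise, independently for all triangles. The resulting tournament $H$ is regular. Let $A$ be its sign matrix and let $\bar A=\E A$, so that $\ip{\bar A}{R^\sigma}=\sum_Bb_BX_B$.

By Hoeffding's lemma, $A-\bar A$ satisfies \eqref{eq:hyp} with $C=1$, where $a_\Delta$ is the indicator of our family of triangles. So Lemma \ref{lem:typical} gives $\psi(A-\bar A)\le0.6$ w.h.p.

Next we bound $\psi(\bar A)$. Given $\lambda>0$, let $\theta=\lambda\varepsilon\sqrt h$. There are fewer than $h$ blocks, so if $\theta\le1/70$ then Lemma \ref{lem:blocks} gives
\[
\log Z_{\bar A}(\lambda)\le2200\theta^2h\le0.0022\lambda^2h^2 .
\]
The blocks of any one size have $\sum m_B=h/3$, and exactly $\lfloor k/2\rfloor$ sizes have $b_B\ne0$. Hence
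\begin{equation}\label{eq:bias}
\ip{\bar A}{R^\sigma}\le\sum_Bb_Bm_B^2=\frac{\varepsilon h^{3/2}}3\Big\lfloor\frac k2\Big\rfloor\qquad\text{for all }\sigma .
\end{equation}
If $\theta>1/70$, this gives
\[
\log Z_{\bar A}(\lambda)\le\theta hk\le70\theta^2hk=70\varepsilon^2k\lambda^2h^2\le0.0022\lambda^2h^2 .
\]
Since $N\ge h^2/3$, we conclude that $\psi(\bar A)\le0.15$. Thus $\psi(A)\le3/4$ w.h.p., in which case $H$ is locally forcing by Lemma \ref{lem:psi}.

Finally, let $\sigma$ be the lexicographic ordering. Then $X_B=m_B^2$ for every block, so equality holds in \eqref{eq:bias}. The variable $\ip A{R^\sigma}$ therefore has mean $\Omega(h^{3/2}\sqrt{\log h})$, and its variance is at most $N/3$. By Chebyshev's inequality, w.h.p.
\[
|F_{\sigma,H}|-N/2=\tfrac12\ip A{R^\sigma}=\Omega\big(h^{3/2}\sqrt{\log h}\big).\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

We do not know whether Theorem \ref{thm:poly} remains true when $S(H)=h(h-1)$, since the main term of \eqref{eq:expansion} then disappears. Nor do we know the best exponent in that theorem. It is at least $2$: as $q_H(x)=1+O(x^2)$, a large random tournament with bias $x$ along an ordering satisfies \eqref{eq:local} with $\delta=O(x^2)$. It would be interesting to decide whether $\delta=c_H\varepsilon^2$ suffices.

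It was also asked in \cite{BLSS} whether the polynomials in Theorem \ref{thm:blss}(a) can be computed in polynomial time. By Theorem \ref{thm:main} only $q_H$ matters. Its order of vanishing at $x=1$ is $\min_\sigma|B_{\sigma,H}|$, which is NP-hard to compute \cite{Al,CTY}, so the answer is negative unless $\mathrm P=\mathrm{NP}$. The complexity of deciding local forcing itself remains open, although Theorem \ref{thm:half} shows that counting cyclic triples gives the right answer for almost every tournament.

\end{document}
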